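# From Expectation to High Probability: The Tail of Randomized Incremental Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The textbook randomized incremental algorithms for planar Delaunay triangulations and three-dimensional convex hulls take $O(n\log n)$ expected time. It is an old question how likely they are to take much longer. We determine the answer up to constant factors. The running time that can be guaranteed with probability $1-e^{-\lambda}$ is $\Theta(n\log n+n\lambda^2/\log\lambda)$. In particular, the high-probability bound is $\Theta(n\log^2 n/\log\log n)$, and not $O(n\log n)$. The upper bound holds in the abstract Clarkson–Shor setting, and we obtain tight bounds for convex hulls in every fixed dimension.

The proof combines a weighted form of high-probability backward analysis with a second random sample that handles all scales of the construction at once. We also show that, after a simple change to its point location, the incremental Delaunay algorithm does run in $O(n\log n)$ time with high probability.

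## 1. Introduction

**Informal description of the problem.** You have a large point set, a program that triangulates it by inserting the points in random order, and a deadline. The textbook tells you the average running time. You would rather know how much time to set aside so that you almost never miss the deadline.

If the program were QuickSort, a constant times the average would do. For triangulations, two things can go wrong. A group of points may stay uninserted for unusually long, which makes many triangles expensive to maintain. While this lasts, a few unlucky insertions may rebuild most of the triangulation, again and again. We show that these two effects multiply, and that nothing worse can happen.

**Randomized incremental construction.** Clarkson and Shor [CS89] gave a general framework for such algorithms, and Guibas, Knuth and Sharir [GKS92] gave the edge-flipping Delaunay algorithm that is now standard [BCKO08]. Both analyses bound expectations. Guibas *et al.* asked for tail estimates. Sen [Sen19] records the conjecture that the running times of these algorithms are concentrated around their expectations, and describes the general question as unresolved.

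**Known tail estimates.** Clarkson, Mehlhorn and Seidel [CMS93] bounded the tail of the *space* used. Mehlhorn, Sharir and Welzl [MSW93] treated segment intersection when there are sufficiently many crossings.

For the running time of the Delaunay and three-dimensional hull algorithms, the best bound we know is Sen's [Sen19]. The time exceeds $\alpha\cdot O(n\log n)$ with probability at most $e^{-\alpha}$, up to an inverse polynomial error. This gives $O(n\log^2 n)$ time with high probability, and only a constant failure probability for $O(n\log n)$ time. Sen also showed that the conflict-graph construction of a trapezoidal map can take $\Omega(n\log n\log\log n)$ time with probability $1/\sqrt n$, and he suggested that Delaunay triangulations have bad inputs too.

Gudmundsson and Seybold [GS22] pointed out that Sen's example does not apply to history-based algorithms, and announced $O(n\log n)$ high-probability bounds for these. Their arXiv version has since struck out its tail estimate for the size of the history. We do not use that work. We show that no such time bound holds for the flipping algorithm.

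**Backward analysis with high probability.** Our starting point is a lemma of Chang, Har-Peled and Raichel [CHR16, §3], which simplifies the argument in [BCKO08, §6.4]. If defining sets are padded to a fixed size, then the indicator variables of backward analysis become independent. This controls how often the object containing *one* query point changes. The running time is harder to control, because a single step can create many objects, each with a long conflict list.

### 1.1. Our contributions

**Conceptual contribution.** We determine the upper tail of the classical algorithms (Theorem 7.1). The question of whether the Delaunay and three-dimensional hull algorithms run in $O(n\log n)$ time with high probability has a negative answer. For a large constant $C$, the worst-case probability of exceeding $Cn\ln n$ is
$$\exp\bigl(-\Theta(\sqrt{\log n\log\log n})\bigr).$$
This tends to zero, but more slowly than any inverse polynomial.

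**Technical contribution.**

(A) **A general tail bound.** Suppose the structure on $r$ elements has size at most $f(r)$. With probability $1-e^{-\lambda}$, the work is at most a constant times the Clarkson–Shor bound on its expectation, plus $O(f(n)\lambda^2/\log\lambda)$ (Theorem 4.3).

(B) **Matching inputs.** We prove matching lower bounds for the flipping algorithm, for convex hulls in all fixed dimensions, and for trapezoidal maps (Section 5). For trapezoidal maps, this raises Sen's bound to $\Omega(n\log^2 n/\log\log n)$.

(C) **A variant without the heavy tail.** If each uninserted point is stored with its nearest inserted neighbor, then the Delaunay algorithm takes $O(n(\log n+\lambda))$ time with probability $1-e^{-\lambda}$ (Theorem 6.1).

**Outline.** Section 2 describes the framework and the algorithms. Section 3 bounds the number of objects created. Section 4 accounts for their conflict lists and proves the general bound. Section 5 gives the lower bounds, and Section 6 the modified algorithm. Section 7 assembles the main result.

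## 2. Problem definition and preliminaries

A bound holds *with high probability* if, for every $\gamma>0$, it holds with probability at least $1-n^{-\gamma}$, with a constant that depends on $\gamma$. Geometric inputs are in general position. Hidden constants may depend on the dimension $d$ and on the parameters $b$ and $\kappa$ below.

### 2.1. Configurations and work

Let $P$ be a set of $n$ elements. We are given a finite family of *configurations*. Each configuration $\sigma$ has a nonempty *defining set* $D(\sigma)\subseteq P$ of size at most $b$, and a *conflict list* $K(\sigma)\subseteq P\setminus D(\sigma)$. Its *weight* is $w(\sigma)=1+|K(\sigma)|\le n$. For $R\subseteq P$, let
$$\mathcal T(R)=\{\sigma : D(\sigma)\subseteq R,\ K(\sigma)\cap R=\emptyset\}.$$

Let $f$ be a positive function such that $|\mathcal T(R)|\le f(|R|)$ for all nonempty $R$, and $f(r)/r$ is non-decreasing. For $r>n$, put $f(r)=rf(n)/n$. Then
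$$n f(r)/r\le f(n)\qquad\text{for all } r\ge1. \tag{2.1}$$

Let $\langle p_1,\dots,p_n\rangle$ be a uniform random permutation of $P$, and let $P_i=\{p_1,\dots,p_i\}$. A configuration $\sigma$ is *created* in step $i$ if $\sigma\in\mathcal T(P_i)$ and $p_i\in D(\sigma)$. Let $X_i$ be the number of configurations created in step $i$, and let $H(r)=\sum_{i\le\min(r,n)}X_i$.

**Definition 2.1.** The *work* $W$ is the total weight of all created configurations. The *load* after step $i$ is $C_i=\sum_{\sigma\in\mathcal T(P_i)}w(\sigma)$. We also set
$$\Lambda=\sum_{i=1}^n\frac{C_i}{i}\qquad\text{and}\qquad \mu=n\sum_{i=1}^n\frac{f(i)}{i^2}.$$

The Clarkson–Shor bound is $\mathbf E[W]=O(\mu)$. For linear $f$, we have $\mu=O(n\log n)$.

**Definition 2.2.** The family is *balanced* if there is a constant $\kappa$ such that $X_i\le\kappa f(i)/i$ for every permutation and every $i$.

### 2.2. The algorithms

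**Convex hulls.** The algorithm of [CS89] stores with each facet the list of points beyond it. To insert $p$, it deletes the facets that $p$ sees and joins $p$ to each horizon ridge. It computes the list of a new facet by scanning the lists of the two facets that met at that ridge.

Take as a configuration a ridge together with its two facets. It conflicts with the points beyond either facet. Every scanned ridge is destroyed by the insertion that scans it, so the running time is $O(n+W)$. Here $b=d+1$, and $f(r)=O(r^{\lfloor d/2\rfloor})$ by the upper bound theorem.

The new facets in step $i$ correspond to the facets of the vertex figure of $p_i$, which is a $(d-1)$-polytope. Hence $X_i=O(i^{\lfloor (d-1)/2\rfloor})$, and the family is balanced when $d$ is even. The conflict-graph algorithm for planar Delaunay triangulations is the case $d=3$, applied to the lifted points.

**Delaunay triangulation by flips.** The algorithm of [GKS92], as presented in [BCKO08, Chapter 9], starts with a huge enclosing triangle. It splits the triangle containing the new point $p$ into three. It then flips illegal edges that are opposite to $p$ in a triangle with vertex $p$. A point $q$ is located by visiting, in order, all triangles that have ever contained it. Redistributing the uninserted points at each split and flip has the same cost.

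Take Delaunay triangles as configurations, in conflict with the points inside their circumdisks. Then $b=3$ and $f(r)=3r$. The enclosing triangle costs $O(n)$ and is ignored.

Each split or flip destroys a triangle $\Delta$ of the previous Delaunay triangulation, and it changes only a region inside the circumdisk of $\Delta$. So the operation, and the points that it moves, can be charged to $w(\Delta)$. The running time is therefore $O(n+W)$.

**Trapezoidal maps.** For non-crossing segments, the configurations are trapezoids, in conflict with the segments that cross them. Here $b=4$ and $f(r)=O(r)$. As in [Sen19], the cost of the conflict-graph construction is measured by $W$.

## 3. Backward analysis over many prefixes

**Lemma 3.1** ([CHR16, §3]). *Assign to every $R\subseteq P$ a subset $\Pi(R)\subseteq R$ of size exactly $\min(b,|R|)$. Then the events $p_i\in\Pi(P_i)$ are mutually independent, and have probabilities $\min(b,i)/i$.*

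Indeed, the suffix $p_{i+1},\dots,p_n$ determines all later events, and it leaves $p_i$ uniform in $P_i$. To apply the lemma to a whole structure, we follow one random configuration of that structure. The resulting estimate is a weighted form of those in [CMS93, MSW93].

**Lemma 3.2.** *For all $a_1,\dots,a_n\ge0$,*
$$\mathbf E\Bigl[\exp\Bigl(\sum_i a_i\frac{X_i}{f(i)}\Bigr)\Bigr]\le\exp\Bigl(\sum_i\frac bi\,(e^{a_i}-1)\Bigr).$$

*Proof.* For each nonempty $R\subseteq P$, draw one configuration of $\mathcal T(R)$, choosing each with probability $1/f(|R|)$. With the remaining probability, draw none. Let $\Pi(R)$ be the defining set of the drawn configuration, or the empty set if none was drawn, padded by a fixed rule to $\min(b,|R|)$ elements of $R$. These draws are independent of the permutation.

Let $I_i$ indicate the event $p_i\in\Pi(P_i)$. For a fixed permutation, $\mathbf E_\Pi[I_i]\ge X_i/f(i)$. By Jensen's inequality, the left side of the claim is at most $\mathbf E[\exp(\sum_i a_iI_i)]$. For fixed $\Pi$, Lemma 3.1 bounds this by $\prod_i\bigl(1+\frac bi(e^{a_i}-1)\bigr)$. ∎

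Fix an integer $m\ge1$. Let $r_j=2^jm$, and let $L\ge0$ be the smallest index with $r_L\ge n$. Put $Z_j=H(r_j)/f(r_j)$. In the products below, a factor with exponent zero equals $1$.

**Lemma 3.3.** *Let $g(k)=k/\ln(1+k)$. There is a constant $c$ such that, for all non-negative integers $k_0,\dots,k_L$ with sum $k$,*
$$\mathbf E\Bigl[\prod_jZ_j^{k_j}\Bigr]\le c^k\prod_jg(k_j)^{k_j}.$$
*For a balanced family, this holds with $g\equiv1$.*

*Proof.* In the balanced case, $H(r)\le\kappa\sum_{i\le r}f(i)/i\le\kappa f(r)$, so $Z_j\le\kappa$.

In general, set $\theta_j=\frac12\ln(1+k_j)$. The inequality $z^k\le(k/\theta)^ke^{\theta z}$ gives
$$\prod_jZ_j^{k_j}\le\prod_j\bigl(2g(k_j)\bigr)^{k_j}\cdot\exp\Bigl(\sum_j\theta_jZ_j\Bigr).$$
For $i\le r_j$ we have $f(i)/f(r_j)\le i/r_j$. Therefore
$$\sum_j\theta_jZ_j\le\sum_ia_i\frac{X_i}{f(i)},\qquad\text{where}\quad a_i=\sum_{j:\,r_j\ge i}\frac{i}{2r_j}\cdot2\theta_j .$$
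The coefficients $i/(2r_j)$ in this sum add up to at most $1$. The function $e^x-1$ is convex and vanishes at $0$, so
$$e^{a_i}-1\le\sum_{j:\,r_j\ge i}\frac{i}{2r_j}\,k_j.$$
Thus $\sum_i\frac bi(e^{a_i}-1)\le bk/2$. Lemma 3.2 now gives the claim with $c=2e^{b/2}$. ∎

## 4. Bounding the work

### 4.1. Rounds

Give each $x\in P$ two independent exponential random variables $t'(x)$ and $t''(x)$ of rate $1$. Its *arrival time* is $t(x)=\min(t'(x),t''(x))$. We generate the insertion order by sorting according to $t$.

Put $\tau_j=r_j/(16n)$ for $j<L$, and $\tau_L=\infty$. *Round* $0$ is the time interval $[0,\tau_0]$. For $1\le j\le L$, round $j$ is the interval $(\tau_{j-1},\tau_j]$. Let $G$ be the event that, for every $j<L$, the number of arrivals by time $\tau_j$ lies in $[r_j/18,\,r_j]$.

**Lemma 4.1.** *If $m\ge72$, then $G$ fails with probability at most $4e^{-m/72}$.*

*Proof.* The number of arrivals by time $\tau_j$ is binomial, with mean $n(1-e^{-2\tau_j})\in[r_j/9,\,r_j/8]$. It exceeds $r_j$ with probability at most $(e/8)^{r_j}\le e^{-r_j}$. By Chernoff's inequality, it is below $r_j/18$ with probability at most $e^{-r_j/72}$. Sum over $j$. ∎

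### 4.2. A second sample

**The obstacle.** A long conflict list is unlikely to survive for long. However, many configurations can share one list, and a list can persist through several rounds. We therefore cannot multiply the survival probabilities of different lists.

**The remedy.** We let the order given by $t'$ count the configurations, and use the independent times $t''$ to pay for their lists. For a single sample, this is the idea behind the exponential decay lemma of Chazelle and Friedman [CF90]; a second sample is also used in [CHR16, §5.2]. Here we apply it to $m$ configurations from different rounds simultaneously. We pay for only one list per round, and the geometric growth of the rounds limits the double counting.

Say that a pair $(\sigma,x)$ *occurs* in step $i$ if $x=p_i$ and $\sigma\in\mathcal T(P_i)$. Thus the pair occurs if and only if $t(y)\le t(x)$ for all $y\in D(\sigma)$, and $t(y)>t(x)$ for all $y\in K(\sigma)$. It occurs in the round that contains $t(x)$.

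Fix a family $\mathcal F$ of pairs, and numbers $\beta_1,\dots,\beta_L\ge0$. Let $N(r)$ be the number of pairs of $\mathcal F$ that occur in the first $r$ steps. Define
$$V=\mathbf 1_G\cdot\sum_{j=1}^L\beta_j\sum_{\substack{(\sigma,x)\in\mathcal F\\ \text{occurring in round }j}}w(\sigma).$$

**Lemma 4.2.** *We have*
$$\mathbf E[V^m]\le2^{(b+8)m}\,m!\sum_{m_1+\dots+m_L=m}\mathbf E\Bigl[\prod_{j=1}^L\Bigl(\frac{\beta_j\,n\,N(r_j)}{r_j}\Bigr)^{m_j}\Bigr].$$

*Proof.* Expand $V^m$ as a sum over sequences of triples $(\sigma_a,x_a,j_a)$, for $a=1,\dots,m$. Fix one such sequence, and let $m_j$ be the number of indices $a$ with $j_a=j$. Consider three events.

- $A$: the event $G$ holds, and every $(\sigma_a,x_a)$ occurs in round $j_a$.
- $B$: we have $t(y)=t'(y)$ for all $y\in\bigcup_a\bigl(D(\sigma_a)\cup\{x_a\}\bigr)$.
- $A'$: in the order given by $t'$, every $(\sigma_a,x_a)$ occurs within the first $r_{j_a}$ steps.

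Which of $t'(y)$ and $t''(y)$ is smaller is independent of their minimum. So $B$ is independent of $A$, and $\Pr[B]\ge2^{-(b+1)m}$.

Suppose that $A$ and $B$ hold. Passing from $t$ to $t'$ leaves the times of $x_a$ and of $D(\sigma_a)$ unchanged, and it can only delay other elements. So $(\sigma_a,x_a)$ still occurs, and in no later step. By $G$, this step is at most $r_{j_a}$; for $j_a=L$ this is trivial. Hence $A'$ holds.

Moreover, every $y\in K(\sigma_a)$ satisfies $t''(y)\ge t(y)>\tau_{j_a-1}$. Let
$$s_y=\max\{\tau_{j_a-1}:y\in K(\sigma_a)\},$$
with $s_y=0$ if there is no such $a$. Since $t'$ and $t''$ are independent,
$$\Pr[A]\le2^{(b+1)m}\,\Pr[A']\,\exp\Bigl(-\sum_ys_y\Bigr). \tag{4.1}$$

For each $j$ with $m_j>0$, let $K_j$ be the longest conflict list among the $\sigma_a$ with $j_a=j$, and put $u_j=\tau_{j-1}|K_j|$. The finite $\tau_j$ form a geometric sequence of ratio $2$, so
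$$\sum_ju_j=\sum_y\ \sum_{j:\,y\in K_j}\tau_{j-1}\le2\sum_ys_y .$$
Also $\tau_{j-1}=r_j/(32n)\le1$. Thus $w(\sigma_a)\le(1+u_j)\cdot32n/r_j$ whenever $j_a=j$.

Finally, for $k\ge1$ and $u\ge0$, we have $(1+u)^ke^{-u/2}\le e^{1/2}2^kk!\le4^kk!$. Combining these three facts with (4.1) yields
$$\Pr[A]\prod_aw(\sigma_a)\le2^{(b+8)m}\,\Pr[A']\prod_jm_j!\,\Bigl(\frac n{r_j}\Bigr)^{m_j}.$$

Now keep $j_1,\dots,j_m$ fixed, and sum over all choices of the pairs. The order given by $t'$ is a uniform random permutation, so the probabilities $\Pr[A']$ add up to $\mathbf E[\prod_jN(r_j)^{m_j}]$. There are $m!/\prod_jm_j!$ sequences $j_1,\dots,j_m$ with the given counts. Multiplying by $\prod_j\beta_j^{m_j}$ and summing over the counts proves the claim. ∎

### 4.3. Summing over the rounds

**Theorem 4.3.** *For every $\lambda\ge2$, each of the following holds with probability at least $1-e^{-\lambda}$.*

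*(A)* $W=O\bigl(\mu+f(n)\,\lambda^2/\ln\lambda\bigr)$.

*(B)* $W=O\bigl(\mu+\lambda f(n)\bigr)$, *provided that the family is balanced.*

*(C)* $\Lambda=O\bigl(\mu+\lambda f(n)\bigr)$.

*Proof.* Take $m=\lceil200\lambda\rceil$. By Lemma 4.1, $G$ fails with probability at most $e^{-\lambda}/2$. We may therefore allow two more failures of probability $e^{-m}$ each.

Let $F_j=nf(r_j)/r_j$. By (2.1), $F_j\le f(n)$. For $j\le L-2$, the terms of $\mu$ with $r_j\le i<2r_j$ add up to at least $F_j/2$. Hence $\sum_jF_j\le2\mu+2f(n)$.

*(A) and (B).* Let $\mathcal F$ consist of the pairs with $x\in D(\sigma)$, and let $\beta_j=1$. Then $N=H$. Let $g$ be the appropriate function from Lemma 3.3. When $G$ holds, round $0$ has at most $m$ steps, and so
$$W\le nH(m)+V\le mf(n)Z_0+V.$$
By Lemma 3.3 and Markov's inequality for $Z_0^m$, we have $Z_0=O(g(m))$ with probability at least $1-e^{-m}$.

If $L=0$, then $V=0$. Otherwise, Lemma 4.2, Lemma 3.3 and the calculation in Lemma A.1 give, for constants $c_1$ and $c_2$,
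$$\mathbf E[V^m]\le c_1^m\,m!\sum_{m_1+\dots+m_L=m}\ \prod_j\bigl(F_j\,g(m_j)\bigr)^{m_j}\le\Bigl(c_2\bigl(\mu+m\,g(m)f(n)\bigr)\Bigr)^m.$$
Thus $V=O(\mu+m\,g(m)f(n))$ with probability at least $1-e^{-m}$. The quantity $m\,g(m)$ is $O(\lambda^2/\ln\lambda)$ in case (A), and $O(\lambda)$ in case (B).

*(C).* Let $\mathcal F$ consist of all pairs, and let $\beta_j=1/r_j$. We always have $N(r)\le rf(r)$, so $\beta_jnN(r_j)/r_j\le F_j$. Lemma 4.2 and Lemma A.1, with $g\equiv1$, show that $V=O(\mu+mf(n))$ with probability at least $1-e^{-m}$.

Assume that $G$ holds. Each of the at most $m$ steps of round $0$ contributes $C_i/i\le nf(i)/i\le f(n)$ to $\Lambda$. A step $i$ in round $j\ge1$ has $i>r_j/36$. Therefore $\Lambda\le mf(n)+36V$. ∎

## 5. Inputs with a heavy tail

Throughout this section, $\lambda_0\le\lambda\le n$, where $\lambda_0$ is a sufficiently large constant depending on $d$. Some of the inputs are described in degenerate position. We use only finitely many strict inequalities about them, and these survive a small perturbation into general position.

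### 5.1. The bad event

The input consists of a *base* of $\lceil n/2\rceil$ elements and a *chain* $c_1,\dots,c_{\lfloor n/2\rfloor}$. At most $d$ base elements are marked as *anchors*. Put
$$h=\lfloor\lambda/4\rfloor\qquad\text{and}\qquad s=\lfloor\lambda/(4\ln\lambda)\rfloor .$$
The last $h$ chain elements are the *victims*, and the $s$ chain elements just before them are the *apexes*. Let $\mathcal B$ be the event that:

1. at least $n/4$ base elements, including all anchors, are inserted before every apex and every victim; and
2. the apexes are inserted in chain order, and before every victim.

**Lemma 5.1.** $\Pr[\mathcal B]\ge e^{-\lambda}$.

*Proof.* Generate the order by independent uniform times in $[0,1]$. With probability at least $2^{-(h+s)-d-1}$, all apexes and victims arrive after time $1/2$, while all anchors and at least half of the other base elements arrive before it. Given this, the second condition has probability
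$$h!/(h+s)!\ge\lambda^{-s}\ge e^{-\lambda/4}.$$
Since $h+s\le\lambda/2$, the product is at least $e^{-\lambda}$ for large $\lambda_0$. ∎

When $\mathcal B$ holds, each apex has, at the time of its insertion, the largest index among the inserted chain elements. Note that $sh=\Omega(\lambda^2/\ln\lambda)$.

### 5.2. Delaunay triangulations

**Lemma 5.2.** *There is a set of $n$ points in the plane on which both the flipping algorithm and the conflict-graph algorithm take $\Omega(n\lambda^2/\ln\lambda)$ time with probability at least $e^{-\lambda}$. The set does not depend on $\lambda$.*

*Proof.* The base consists of points $(a,0)$ with $|a|<1/2$, and we denote such a point by $a$. There are no anchors. Let $o=(0,1)$, and let the chain be
$$c_k=o+\varepsilon_k\bigl((-1)^k/2,\ 1\bigr),$$
where $\varepsilon_1>\varepsilon_2>\dots>0$ are chosen below. So the chain zigzags down towards $o$.

For distinct base points $a,a'$ and for $y>0$, define
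$$\psi_{a,a'}(x,y)=\frac{(x-a)(x-a')+y^2}{y}.$$
Let $c$ and $z$ lie in the upper halfplane. Then $z$ is strictly inside the circle through $a,a',c$ if and only if $\psi_{a,a'}(z)<\psi_{a,a'}(c)$.

The gradient of $\psi_{a,a'}$ at $o$ is $(-(a+a'),\,1-aa')$. Its inner product with $(\pm1/2,1)$ is greater than $1/4$. Also, the vectors $(1/2,1)$, $(-1/2,1)$ and $(a,-1)$ positively span the plane. Hence $o$ is interior to every triangle $c_{k-1}c_ka$. By continuity, if each $\varepsilon_k$ is small enough in terms of the earlier ones, then for all base points $a\ne a'$:

- (i) $\psi_{a,a'}(c_1)>\psi_{a,a'}(c_2)>\dots>\psi_{a,a'}(o)$;
- (ii) $c_l$ is interior to the triangle $c_{k-1}c_ka$ whenever $2\le k<l$.

Suppose that $c_k$ is the inserted chain point of largest index, and that $a,a'$ are consecutive among the inserted base points. By (i), the triangle $c_kaa'$ is Delaunay, and it conflicts with every $c_l$ with $l>k$.

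Assume that $\mathcal B$ holds. Then each apex creates at least $n/4-1$ triangles that conflict with all the victims. So the conflict-graph algorithm spends $\Omega(shn)$ time.

For the flipping algorithm, consider an apex $c_k$ other than the first. Just before its insertion, $c_{k-1}$ is the inserted chain point of largest index. Let $a$ be an inserted base point, other than the leftmost and the rightmost. Then $c_{k-1}a$ is an edge, and both of its triangles conflict with $c_k$. This edge is therefore flipped during the insertion of $c_k$.

Immediately before that flip, $c_{k-1}c_ka$ is a triangle of the current triangulation. By (ii), it contains all the victims. Each victim thus visits at least $(s-1)(n/4-2)$ distinct triangles, and the total time is again $\Omega(shn)$. ∎

### 5.3. Convex hulls and trapezoidal maps

**Lemma 5.3.** *There is a set of $n$ points in $\mathbb R^d$ on which, with probability at least $e^{-\lambda}$, the hull algorithm takes $\Omega(n^{\lfloor d/2\rfloor}\lambda^2/\ln\lambda)$ time if $d\ge3$ is odd, and $\Omega(n^{d/2}\lambda)$ time if $d$ is even.*

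*Proof.* Let $d$ be odd. Place the base on the moment curve of the hyperplane $x_d=0$, and mark any $d$ base points as anchors. Let $o$ be the centroid of the anchors, and put $c_k=o+k\,e_d$.

Assume that $\mathcal B$ holds. After an apex is inserted, the hull is a pyramid with that apex. Its base is a cyclic $(d-1)$-polytope with at least $n/4$ vertices, which contains $o$ in its relative interior. So the insertion creates $\Omega(n^{(d-1)/2})$ side facets. Every victim is strictly beyond all of them, and the time is $\Omega(sh\,n^{(d-1)/2})$.

Now let $d$ be even. Place $\ell=\lfloor\lambda/2\rfloor$ points near $-Me_d$, for a large $M$. Place the others on the moment curve $x\mapsto(x,x^2,\dots,x^d)$. With probability at least $2^{-\ell-1}\ge e^{-\lambda}$, at least $n/4$ curve points precede all $\ell$ low points. Consider the moment just before the first low point is inserted.

Choose $d/2$ disjoint pairs of consecutive inserted curve points. The monic polynomial of degree $d$ that vanishes at their parameters is positive at the parameters of the other inserted points. It therefore defines a facet, whose inequality has coefficient $1$ on the last coordinate. For large $M$, every low point violates this inequality. There are $\Omega(n^{d/2})$ such facets, and each has at least $\ell$ conflicts. ∎

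**Lemma 5.4.** *There is a set of $n$ disjoint segments whose trapezoidal map has $W=\Omega(n\lambda^2/\ln\lambda)$ with probability at least $e^{-\lambda}$.*

*Proof.* The base consists of disjoint subsegments of $[0,1]\times\{0\}$. The chain is $c_k=[-k,k+1]\times\{1/k\}$. When $\mathcal B$ holds, each apex creates a trapezoid above every inserted base segment. All the victims cross each of these trapezoids. ∎

## 6. Removing the heavy tail

In the inputs above, a single step costs $\Omega(\lambda n)$. Theorem 4.3 (C) suggests that it is enough to rule out such steps. For Delaunay triangulations this is easy to do.

**The bucket algorithm.** Maintain the Delaunay triangulation, inside a huge enclosing triangle. For each inserted point $v$, also maintain the *bucket* $B_i(v)$ of uninserted points whose nearest neighbor in $P_i$ is $v$. Similar buckets are used to compute greedy permutations [HM06]. The first step takes $O(n)$ time. To insert $p=p_i$ from the bucket of $v_0$:

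1. Scan the triangles around $v_0$ to find one that conflicts with $p$. Starting from it, remove all conflicting triangles, and connect $p$ to the boundary of the hole.
2. For each inserted point $v$ adjacent to $p$, scan its bucket, and move the points that are closer to $p$ into the bucket of $p$.

The first step succeeds because $pv_0$ is an edge of the new triangulation. For the second, suppose that $q$ should move from $v$ to $p$. The segment $qv$ lies in the old Voronoi cell of $v$, and it crosses the bisector of $p$ and $v$. Hence $pv$ is a Delaunay edge, and $q$ is found.

**Theorem 6.1.** *For every $\lambda\ge2$, the bucket algorithm takes $O(n(\log n+\lambda))$ time with probability at least $1-e^{-\lambda}$.*

*Proof.* Write $\deg_i$ and $\sim$ for degree and adjacency after step $i$. Step $i\ge2$ costs $O(Y_i)$, where
$$Y_i=\deg_{i-1}(v_0)+\deg_i(p)+\sum_{v\sim p}|B_{i-1}(v)| .$$
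The buckets are disjoint, so $Y_i\le cn$ for a constant $c$.

Condition on the suffix $p_{i+1},\dots,p_n$, so that $p$ is uniform in $P_i$. We have $\deg_{i-1}(v_0)\le\deg_i(v_0)+\deg_i(p)$, and each point of $P_i$ is the nearest neighbor of at most six others. So the first two terms of $Y_i$ have expectation $O(1)$, as in [Dev02].

Each scanned point is $p$ itself, or lies in $B_i(p)$, or lies in $B_i(v)$ for some $v\sim p$. Averaging over $p$ gives
$$\mathbf E[Y_i\mid p_{i+1},\dots,p_n]=O\Bigl(1+\frac1i\sum_{v\in P_i}\deg_i(v)\,|B_i(v)|\Bigr). \tag{6.1}$$

We bound the sum by the load of an auxiliary family. Divide the plane around each input point into six half-open cones of angle $60^\circ$. A configuration consists of:

- a triangle $\Delta$, as in Section 2.2;
- a vertex $v\in P$ of $\Delta$, and one of the cones at $v$; and
- an input point $z$ in that cone, or the symbol $z=\infty$.

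Its defining set is $D(\Delta)$, together with $z$ if $z\ne\infty$. Its conflict list is $K(\Delta)$, together with the input points of the cone that are closer to $v$ than $z$ is. We discard configurations for which these two sets meet.

Such a configuration is in $\mathcal T(R)$ exactly when $\Delta$ is Delaunay and $z$ is the nearest point of $R$ to $v$ in the cone, with $z=\infty$ if there is none. So we may take $b=4$ and $f(r)=54r$.

A point $q$ of the cone with $|qv|\ge|zv|$ is closer to $z$ than to $v$. Hence the conflict list contains every point of $B_i(v)$ that lies in the cone. It follows that $\sum_v\deg_i(v)|B_i(v)|\le C_i$. Since also $C_i\ge i$, the right side of (6.1) is $O(C_i/i)$.

Let $\nu_i$ be the conditional expectation of $Y_i/(cn)$ given the suffix. As $Y_i/(cn)\in[0,1]$, the conditional expectation of $\exp(Y_i/(cn))$ is at most $\exp((e-1)\nu_i)$. Exposing the permutation backwards, we obtain
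$$\mathbf E\Bigl[\exp\sum_{i\ge2}\Bigl(\frac{Y_i}{cn}-(e-1)\nu_i\Bigr)\Bigr]\le1.$$
By Markov's inequality, $\sum_iY_i=O(\Lambda+\lambda n)$ with probability at least $1-e^{-\lambda-1}$. Theorem 4.3 (C), applied with $\lambda+1$, completes the proof. ∎

## 7. The main result

**Theorem 7.1.** *Fix $d$, and let $\lambda_0\le\lambda\le n$. Each algorithm in the table has cost $O(T)$ with probability at least $1-e^{-\lambda}$ on every input of size $n$. On some input of size $n$, it has cost $\Omega(T)$ with probability at least $e^{-\lambda}$.*

| Algorithm | $T$ |
|---|---|
| Planar Delaunay triangulation, by flips or by conflict graph | $n\log n+n\lambda^2/\log\lambda$ |
| Trapezoidal map of non-crossing segments, by conflict graph | $n\log n+n\lambda^2/\log\lambda$ |
| Convex hull, $d=2$ | $n\log n+n\lambda$ |
| Convex hull, $d=3$ | $n\log n+n\lambda^2/\log\lambda$ |
| Convex hull, even $d\ge4$ | $n^{d/2}\lambda$ |
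| Convex hull, odd $d\ge5$ | $n^{\lfloor d/2\rfloor}\lambda^2/\log\lambda$ |

*Proof.* Apply Theorem 4.3 to the families of Section 2.2, using part (B) for hulls in even dimension and part (A) otherwise. We have $\mu=O(n\log n)$ in the first four rows, and $\mu=O(n^{\lfloor d/2\rfloor})$ in the last two. This proves the upper bounds.

Lemmas 5.2–5.4 show that the terms involving $\lambda$ are necessary. It remains to give, for the first four rows, an input with cost $\Omega(n\log n)$ with probability at least $1/2$.

For Delaunay triangulations and hulls, take points in convex position. The output, with its vertices labeled by insertion time, determines the permutation up to $O(n)$ combinatorial symmetries. The algorithms learn about the points only through tests with a constant number of outcomes. So at most $O(n)\cdot2^{O(k)}$ of the $n!$ permutations finish within $k$ tests.

For trapezoidal maps, take the $n$ segments $[-k,k+1]\times\{1/k\}$. The trapezoids that meet the line $x=1/2$ split these segments as QuickSort would. Their lists have total length $\Omega(n\log n)$ for every order. ∎

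Taking $\lambda=\gamma\ln n$, and then $\lambda=\Theta(\sqrt{\ln n\ln\ln n})$, gives the following.

**Corollary 7.2.** *The classical randomized incremental algorithms for planar Delaunay triangulations and three-dimensional convex hulls take $O(n\log^2n/\log\log n)$ time with high probability. For every fixed $\gamma>0$, there are inputs on which they take $\Omega(n\log^2n/\log\log n)$ time with probability at least $n^{-\gamma}$. For every sufficiently large constant $C$, their worst-case probability of exceeding $Cn\ln n$ time is $\exp(-\Theta(\sqrt{\log n\log\log n}))$.*

**Remark.** Theorem 4.3 uses a worst-case size bound $f$, so it does not give output-sensitive tail estimates, for example for crossing segments. Theorem 6.1 relies on nearest neighbors, and we have not extended it to general three-dimensional hulls.

## A. A generating function calculation

**Lemma A.1.** *Let $F_1,\dots,F_L>0$ have sum $S$ and maximum $F$. Let $g$ be non-decreasing, with $1\le g(k)\le2k$ for all integers $k\ge1$. Then*
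$$m!\sum_{m_1+\dots+m_L=m}\ \prod_j\bigl(F_j\,g(m_j)\bigr)^{m_j}\le\Bigl(2e^4\bigl(S+m\,g(m)F\bigr)\Bigr)^m.$$

*Proof.* Put $z=m\big/\bigl(2(S+m\,g(m)F)\bigr)$. Then $zS\le m/2$, and $zF_j\,g(k)\le1/2$ for $1\le k\le m$. Therefore
$$\sum_{k=1}^m\bigl(zF_j\,g(k)\bigr)^k\le zF_j\sum_{k\ge1}2k\cdot2^{1-k}=8zF_j .$$
The sum in the statement is thus at most
$$z^{-m}\prod_j(1+8zF_j)\le z^{-m}e^{8zS}\le z^{-m}e^{4m}.$$
Multiplying by $m!\le m^m$ gives the claim. ∎
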